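\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\title{Large induced forests in triangle-free planar graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dross, Montassier and Pinlou showed that a triangle-free planar graph with $n$ vertices and $m$ edges has an induced forest on at least $\max\{\frac{38n-7m}{44},\,n-\frac m4\}$ vertices. We give a short, self-contained proof. A parity argument in the cycle space settles all graphs containing neither the cube nor $K_{3,3}$ minus an edge, and a few deletions dispose of these two subgraphs. The parity argument also yields their bound for girth $5$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A set of vertices meeting every cycle of a graph $G$ is a \emph{decycling set}. We write $\phi(G)$ for the least size of such a set and $a(G)$ for the greatest order of an induced forest, so that $a(G)=|V(G)|-\phi(G)$.

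Much of the work on $a(G)$ stems from the conjecture of Albertson and Berman~\cite{AB} that $a(G)\ge n/2$ for planar graphs of order $n$. It was disproved in 2026~\cite{Jung,Makarov}. For bipartite planar graphs, Akiyama and Watanabe~\cite{AW} conjectured that $a(G)\ge 5n/8$, a value attained by the cube, and Wang, Xie and Yu~\cite{WXY} obtained $\frac{4n+3}{7}$. For triangle-free graphs, two early results are the following.

\begin{theo}[Alon, Mubayi and Thomas~\cite{AMT}]
If $G$ is triangle-free, with $n$ vertices and $m$ edges, then $a(G)\ge n-\frac m4$.
\end{theo}

\begin{theo}[Salavatipour~\cite{Sal}]
If $G$ is moreover planar, then $a(G)\ge\frac{29n-6m}{32}$.
\end{theo}

Adapting methods of Kowalik, Lu\v zar and \v Skrekovski~\cite{KLS}, Dross, Montassier and Pinlou obtained the theorem that we reprove here (see Section~\ref{sec:main}).

\begin{theo}[Dross, Montassier and Pinlou~\cite{DMP}]\label{main}
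If $G$ is a triangle-free planar graph with $n$ vertices and $m$ edges, then
\[
a(G)\ge\max\Bigl\{\frac{38n-7m}{44},\ n-\frac m4\Bigr\}.
\]
\end{theo}

Since $m\le 2n-4$ when $n\ge3$, this has the following consequence.

\begin{cor}[\cite{DMP}]\label{comain}
If $G$ is triangle-free and planar, of order $n\ge2$, then $a(G)\ge\frac{6n+7}{11}$.
\end{cor}

Le~\cite{Le} later proved $a(G)\ge 5n/9$, which is better for large $n$ and which we do not recover. The proofs in~\cite{DMP} and~\cite{Le} both analyse the surroundings of short faces in a minimal counter-example through a long list of cases, and then count faces. We replace this analysis by one global statement. The \emph{cycle rank} of a graph $G$ with $c$ components is $\beta(G)=|E(G)|-|V(G)|+c$.

\begin{theo}\label{parity}
Every graph $G$ has vertex-disjoint connected subgraphs $H_1,\dots,H_\ell$ (with $\ell\ge0$), each of odd cycle rank, such that
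\[
\phi(G)\le\sum_{i=1}^{\ell}\frac{\beta(H_i)+1}{2}.
\]
\end{theo}

Theorem~\ref{parity} is not new in substance, since it can be derived from the formulas of Xuong~\cite{Xuong} and Nebesk\'y~\cite{Neb} for the maximum genus. For subcubic graphs, the links of $\phi$ with matroid parity~\cite{UKG} and with maximum genus (see~\cite{NSS}) are well known. We prove the theorem from scratch in Section~\ref{sec:parity}.

The closest use of parity that we know is by Chen, Li and Wang~\cite{CLW}. They pair adjacent edges outside a spanning tree and apply theorems of Frank and of Edmonds and Johnson to the dual graph. This gives the next result, which was conjectured in~\cite{DMPgirth} and was known for $g=5$~\cite{KL,SX}. It also follows at once from Theorem~\ref{parity}.

\begin{cor}[Chen, Li and Wang~\cite{CLW}]\label{girth}
If $G$ is planar, with $m$ edges and girth at least $g$, then $\phi(G)\le m/g$.
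\end{cor}

\begin{proof}
Each $H_i$ contains a cycle, so each of its $\beta(H_i)+1$ faces has length at least $g$. Hence $(\beta(H_i)+1)/2\le|E(H_i)|/g$, and we sum over $i$.
\end{proof}

The case $g=5$ implies the second theorem of~\cite{DMP}, namely $a(G)\ge n-\frac{5m}{23}$ for planar graphs of girth at least $5$. The case $g=4$ is the bound $n-\frac m4$ of Theorem~\ref{main}. When $m=2n-4$ it gives only $\frac n2+1$, so the bound $\frac{38n-7m}{44}$ needs a further argument, which is the contribution of this note.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $Q$ be the cube and let $T$ be $K_{3,3}$ minus an edge, labelled as in Figure~\ref{fig}. We first treat the graphs containing neither $Q$ nor $T$, and then show that a minimal counter-example is such a graph. The deletion scheme of the second step is that of~\cite{Sal,KLS,DMP}. Le~\cite{Le} already singled out and excluded $Q$ and $T$, and the idea of a correction term for cubes is taken from his paper.

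\begin{figure}[h]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1.5pt,font=\small}]
\foreach \i/\x/\y in {1/-1/1,2/1/1,3/1/-1,4/-1/-1}{
  \node (s\i) at (0.6*\x,0.6*\y) {$s_\i$};
  \node (t\i) at (1.5*\x,1.5*\y) {$t_\i$};
  \draw (s\i)--(t\i);}
\draw (s1)--(s2)--(s3)--(s4)--(s1) (t1)--(t2)--(t3)--(t4)--(t1);
\node (u1) at (4,-0.5) {$u_1$}; \node (u2) at (8,-0.5) {$u_2$};
\node (u3) at (6,-0.5) {$u_3$}; \node (v1) at (6,0.5) {$v_1$};
\node (v2) at (6,-1.5) {$v_2$}; \node (v3) at (6,1.5) {$v_3$};
\draw (u1)--(v1)--(u2)--(v2)--(u1)--(v3)--(u2) (v1)--(u3)--(v2);
\end{tikzpicture}
\caption{The graphs $Q$ (left) and $T$ (right).}\label{fig}
\end{figure}

A \emph{$k$-vertex} is a vertex $v$ of degree $d(v)=k$. By Euler's formula, a triangle-free plane graph with $n\ge3$ vertices has at most $2n-4$ edges, and if it has a cycle and equality holds, then all its faces are bounded by $4$-cycles. Both $Q$ and $T$ attain equality, so their copies in a triangle-free planar graph are induced.

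Let $q(G)$ be the number of components of $G$ isomorphic to $Q$. We prove a slightly stronger statement than is needed.

\begin{theo}\label{gen}
If $G$ is a triangle-free planar graph with $n$ vertices and $m$ edges, then $11\phi(G)\le n+2m+q(G)$.
\end{theo}

Each component has at most twice as many edges as vertices, and a cube falls short of this by $4$. Hence $4q(G)\le 2n-m$, and Theorem~\ref{gen} gives $44\phi(G)\le 6n+7m$, that is, $a(G)\ge\frac{38n-7m}{44}$. With Corollary~\ref{girth}, this proves Theorem~\ref{main}.

The parametrized form of the theorem in~\cite{DMP} follows as well. Suppose that $\lambda\le1$, $8\lambda-12\mu\le5$ and $3\lambda-10\mu\le1$. Then $a(G)\ge\lambda n-\mu m$, by the first identity below when $m\le 3n/2$ and by the second otherwise:
\[
\lambda n-\mu m=\tfrac m{12}(8\lambda-12\mu)+\bigl(n-\tfrac{2m}3\bigr)\lambda
=\tfrac{10n-3m}{44}(8\lambda-12\mu)+\tfrac{8m-12n}{44}(3\lambda-10\mu).
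\]

We now turn to Theorem~\ref{gen}, starting with the main step.

\begin{lemm}\label{free}
If $H$ is a triangle-free planar graph containing neither $Q$ nor $T$ as a subgraph, then $11\phi(H)\le 2|V(H)|+3\beta(H)$.
\end{lemm}

\begin{proof}
Write $w(H)=2|V(H)|+3\beta(H)$. The values of $w$ on vertex-disjoint subgraphs of $H$ add up to at most $w(H)$. Let $H$ be a counter-example of least order. It is connected.

Suppose that $H$ has a cut vertex $v$, and write $H=A\cup B$, where $A$ and $B$ are smaller graphs sharing only $v$. If some minimum decycling set of $A$ contains $v$, then $\phi(H)\le\phi(A)+\phi(B-v)$. Otherwise $\phi(A)=\phi(A-v)$, and $\phi(H)\le\phi(A)+\phi(B)=\phi(A-v)+\phi(B)$. In both cases, minimality applied to two vertex-disjoint subgraphs gives a contradiction.

So $H$ has no cut vertex. Deleting a vertex of degree at least $4$ would therefore lower $\beta$ by at least $3$ and $w$ by at least $11$, while lowering $\phi$ by at most $1$. By minimality, $H$ has maximum degree at most $3$.

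Apply Theorem~\ref{parity} to $H$. Since $11\phi(H)>w(H)\ge\sum_i w(H_i)$, some $H_i$, say with $p$ vertices and cycle rank $2k-1$, satisfies $11k>2p+3(2k-1)$. It has $p+2k-2$ edges, and this number is at most $3p/2$ and at most $2p-4$. Thus
\[
2p\le 5k+2,\qquad p\ge 4k-4,\qquad p\ge 2k+2.
\]
These force $2\le k\le3$, and then $(k,p)=(2,6)$ or $(3,8)$. So $H_i$ has $6$ vertices and $8$ edges, or $8$ vertices and $12$ edges. In both cases all its faces are $4$-cycles, so it is bipartite. Each color class has at least $|E(H_i)|/3$ vertices, so the two classes have equal size. Hence $H_i$ is either $K_{3,3}$ minus an edge or $K_{4,4}$ minus a perfect matching. These are $T$ and $Q$, a contradiction.
\end{proof}

From now on, $G$ is a counter-example to Theorem~\ref{gen} of least order, drawn in the plane, with $n$ vertices and $m$ edges. It is connected. It is not $Q$, because $\{t_1,t_3,s_2\}$ is a decycling set of $Q$ and $33=8+24+1$. Hence $11\phi(G)>n+2m$.

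For a nonempty set $Y\subseteq V(G)$, let $e(Y)$ count the edges with at least one end in $Y$. A set $S\subseteq Y$ \emph{clears} $Y$ if every cycle that meets $Y$ also meets $S$. This holds in particular if each component of $G[Y\setminus S]$ is a tree joined to $G-Y$ by at most one edge.

\begin{obs}\label{obs}
If $S$ clears $Y$, then $|Y|+2e(Y)<11|S|+q(G-Y)$.
\end{obs}

\begin{proof}
We have $\phi(G)\le|S|+\phi(G-Y)$, so by minimality
\[
n+2m<11|S|+(n-|Y|)+2(m-e(Y))+q(G-Y).\qedhere
\]
\end{proof}

\begin{lemm}\label{leaf}
No copy of $Q$ in $G$ has both of the following properties: all its vertices have degree at most $4$ in $G$, and one of its $4$-cycles consists of $3$-vertices of $G$.
\end{lemm}

\begin{proof}
Let $Y$ be the vertex set of such a copy, with $s_1,\dots,s_4$ of degree $3$. The set $\{t_1,t_3,s_2\}$ clears $Y$, since it leaves the isolated vertex $t_2$ and a star with center $s_4$ and leaves $s_1,s_3,t_4$. Let $j\ge1$ be the number of edges between $Y$ and $G-Y$. As $G$ is connected, $q(G-Y)\le j$. Observation~\ref{obs} gives $8+2(12+j)<33+j$, which is false.
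\end{proof}

\begin{lemm}\label{degree}
The maximum degree of $G$ is at most $4$. Moreover, if $G[Y]$ is connected and $S$ clears $Y$, then
\begin{equation}\label{key}
|Y|+2e(Y)<11|S|.
\end{equation}
\end{lemm}

\begin{proof}
Suppose that $G[Y]$ is connected and that $G-Y$ has a component $K$ isomorphic to $Q$. Then $Y$ lies in one face of $K$, so the opposite face of $K$ is bounded by four $3$-vertices of $G$. By Lemma~\ref{leaf}, some vertex of $K$ has degree at least $5$ in $G$.

This cannot happen when $Y$ is a single vertex $v$. So $q(G-v)=0$, and Observation~\ref{obs} with $S=Y=\{v\}$ gives $1+2d(v)<11$, that is, $d(v)\le4$. It now cannot happen for any connected $G[Y]$, and (\ref{key}) follows from Observation~\ref{obs}.
\end{proof}

The next lemma adapts two simple reductions from~\cite{DMP}.

\begin{lemm}\label{local}
\textup{(a)} No $2$-vertex of $G$ is adjacent to a $4$-vertex.

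\textup{(b)} Let $C=wxyz$ be a $4$-cycle of $G$ with $d(w)=3$. If $y$ is incident with at most one edge inside $C$ and at most one edge outside $C$, then $d(x)+d(y)+d(z)\le9$.
\end{lemm}

\begin{proof}
(a) Otherwise let $Y$ consist of the two vertices. It is cleared by the $4$-vertex and $e(Y)=5$, contrary to (\ref{key}).

(b) In $G-\{x,z\}$ the vertex $w$ has degree $1$. A cycle of this graph through $y$ would therefore meet $C$ only at $y$, and would use two edges at $y$ on the same side of $C$. So $\{x,z\}$ clears $Y=V(C)$, and (\ref{key}) gives $e(Y)\le8$. Finally, $e(Y)=3+d(x)+d(y)+d(z)-4$.
\end{proof}

Note that the condition on $y$ in (b) always holds when $d(y)=3$.

\begin{lemm}\label{noQ}
$G$ contains no copy of $Q$.
\end{lemm}

\begin{proof}
Let $Y$ be the vertex set of a copy. Two vertices in the same color class of $Q$ are opposite on a $4$-cycle of $Q$. If both were $3$-vertices of $G$, then by Lemma~\ref{local}(b) so would be the other two vertices of that cycle, contrary to Lemma~\ref{leaf}. Hence $Y$ contains at least six $4$-vertices, and $e(Y)\ge18$. A color class clears $Y$, so (\ref{key}) gives $8+36<44$, which is false.
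\end{proof}

\begin{lemm}\label{noT}
$G$ contains no copy of $T$.
\end{lemm}

\begin{proof}
Consider a copy labelled as in Figure~\ref{fig}. Suppose first that one of $u_1,u_2,v_1,v_2$ is a $3$-vertex. By symmetry, let it be $v_1$.

Assume that $d(v_2)=4$. The fourth edge at $v_2$ lies in a face of the $K_{2,3}$ induced by $\{v_1,v_2,u_1,u_2,u_3\}$. This face is one side of a cycle $v_1u_iv_2u_j$, and the remaining vertex $u_k$ is on the other side. Lemma~\ref{local}(b) gives $d(u_i)+d(u_j)\le5$, so $v_2$ is adjacent to a $2$-vertex, contrary to Lemma~\ref{local}(a).

Thus $d(v_2)=3$. Lemma~\ref{local}(b), applied to $v_1u_1v_2u_2$ and then to $u_1v_1u_2v_3$, gives $d(u_1)=d(u_2)=3$ and $d(v_3)\le3$. So $\{u_1,u_3\}$ clears $Y=V(T)$, and (\ref{key}) gives $6+16<22$, which is false.

Therefore $u_1,u_2,v_1,v_2$ are $4$-vertices, and by Lemma~\ref{local}(a) each of $u_3,v_3$ has degree $3$ or $4$. Let $S=\{u_1,u_2,u_3\}$. If one of $u_3,v_3$ has degree $4$, say $u_3$ by symmetry, let $Y=S\cup\{v_1,v_2\}$. If both have degree $3$, let $Y=V(T)$. In either case $S$ clears $Y$, and $e(Y)=14$ (namely $20-6$ or $22-8$). So (\ref{key}) gives $|Y|+28<33$, which is false.
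\end{proof}

By Lemmas~\ref{noQ} and~\ref{noT}, Lemma~\ref{free} applies to $G$. As $G$ is connected and has a cycle, Euler's formula yields
\[
11\phi(G)\le 2n+3(m-n+1)=n+2m+(m-2n+3)<n+2m.
\]
This contradicts the choice of $G$ and proves Theorem~\ref{gen}.

\section{Proof of Theorem~\ref{parity}}\label{sec:parity}

We use a generic alternating form, as Lov\'asz~\cite{Lov} did for matroid parity, and argue in the manner of Gallai's lemma on factor-critical graphs.

Orient the edges of $G$ arbitrarily. For a subgraph $H$, let $Z(H)\subseteq\mathbb R^{E(G)}$ be the space of circulations that vanish outside $E(H)$. It has dimension $\beta(H)$ and a basis of integer vectors. For each pair of edges $e,f$ with a common end, taken in a fixed order, put
\[
\omega_{ef}(x,y)=x_ey_f-x_fy_e .
\]
Let $\omega=\sum\tau_{ef}\,\omega_{ef}$, where the real numbers $\tau_{ef}$ are algebraically independent over $\mathbb Q$. In an integer basis of $Z(H)$, the minors of $\omega$ are integer polynomials in the $\tau_{ef}$. Hence no other choice of real coefficients gives a form of larger rank on $Z(H)$. Define
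\[
W(H)=\{x\in Z(H):\omega(x,y)=0\text{ for all }y\in Z(H)\},\qquad \xi(H)=\dim W(H).
\]
The rank of $\omega$ on $Z(H)$ is $\beta(H)-\xi(H)$. Alternating forms have even rank, so $\beta(H)+\xi(H)$ is always even.

\begin{lemm}\label{rank}
We have $2\phi(G)\le\beta(G)+\xi(G)$.
\end{lemm}

\begin{proof}
Let $2r=\beta(G)-\xi(G)$. The $r$-th exterior power of $\omega$ is nonzero on $Z(G)$. Expanding it, we find $r$ pairs of adjacent edges whose $2r$ coordinates are linearly independent on $Z(G)$. Delete the common end of each pair. The circulations of the remaining graph vanish on these $2r$ edges, so its cycle rank is at most $\beta(G)-2r=\xi(G)$. Deleting a vertex of a cycle lowers the cycle rank, so $\xi(G)$ further deletions suffice to leave a forest. Thus $\phi(G)\le r+\xi(G)$.
\end{proof}

By Lemma~\ref{rank}, we may choose a spanning subgraph $H$ of $G$ with as few edges as possible subject to $2\phi(G)\le\beta(H)+\xi(H)$.

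\begin{lemm}\label{support}
For each edge $e$ of $H$, some $y\in W(H)$ has $y_e\ne0$.
\end{lemm}

\begin{proof}
Otherwise $W(H)\subseteq W(H-e)$, so $\xi(H-e)\ge\xi(H)$. Also $\beta(H-e)\ge\beta(H)-1$. So deleting $e$ lowers $\beta+\xi$ by at most $1$, and by parity it does not lower it at all. This contradicts the choice of $H$.
\end{proof}

\begin{lemm}\label{parallel}
If $e$ and $f$ are adjacent edges of $H$ and $x,y\in W(H)$, then $x_ey_f=x_fy_e$.
\end{lemm}

\begin{proof}
Suppose that $c=\omega_{ef}(x,y)\ne0$. Take a basis of a complement of $W(H)$ in $Z(H)$. The matrix $M$ of $\omega$ in this basis is invertible. Append $x$ and $y$ to the basis, and consider the matrix of $\omega+\varepsilon\omega_{ef}$ on these vectors. Its last two rows and columns are multiples of $\varepsilon$, so its determinant is $\varepsilon^2(c^2\det M+O(\varepsilon))$. For small $\varepsilon\ne0$ this is nonzero, and $\omega+\varepsilon\omega_{ef}$ has larger rank than $\omega$ on $Z(H)$, which is impossible.
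\end{proof}

Let $H_1,\dots,H_\ell$ be the components of $H$ that have an edge. The spaces $Z(H_i)$ are pairwise orthogonal for $\omega$ and their direct sum is $Z(H)$, so $W(H)$ is the direct sum of the $W(H_i)$. By Lemmas~\ref{support} and~\ref{parallel}, a vector of $W(H)$ that vanishes on an edge of $H_i$ vanishes on every adjacent edge of $H_i$, and hence on all of $H_i$. So $\xi(H_i)\le1$, and equality holds by Lemma~\ref{support}. Therefore each $\beta(H_i)$ is odd, and
\[
2\phi(G)\le\beta(H)+\xi(H)=\sum_{i=1}^{\ell}\bigl(\beta(H_i)+1\bigr).
\]
This proves Theorem~\ref{parity}.

\begin{thebibliography}{99}\small

\bibitem{AW} J.~Akiyama and M.~Watanabe. Maximum induced forests of planar graphs. \emph{Graphs Combin.}, 3:201--202, 1987.

\bibitem{AB} M.~O.~Albertson and D.~M.~Berman. A conjecture on planar graphs. In \emph{Graph Theory and Related Topics}, page 357. Academic Press, 1979.

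\bibitem{AMT} N.~Alon, D.~Mubayi and R.~Thomas. Large induced forests in sparse graphs. \emph{J. Graph Theory}, 38:113--123, 2001.

\bibitem{CLW} S.~Chen, J.~Li and Z.~Wang. Frustration index of a signed planar graph and the feedback vertex set. arXiv:2607.17983, 2026.

\bibitem{DMP} F.~Dross, M.~Montassier and A.~Pinlou. Large induced forests in planar graphs with girth 4 or 5. arXiv:1409.1348, 2014. The girth $4$ part appeared in \emph{Discrete Appl. Math.}, 254:96--106, 2019.

\bibitem{DMPgirth} F.~Dross, M.~Montassier and A.~Pinlou. A lower bound on the order of the largest induced forest in planar graphs with high girth. arXiv:1504.01949, 2015.

\bibitem{Jung} H.~Jung. A 15/31 counterexample family to the Albertson--Berman conjecture. arXiv:2608.17350, 2026.

\bibitem{KL} T.~Kelly and C.-H.~Liu. Minimum size of feedback vertex sets of planar graphs of girth at least five. \emph{European J. Combin.}, 61:138--150, 2017.

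\bibitem{KLS} \L.~Kowalik, B.~Lu\v zar and R.~\v Skrekovski. An improved bound on the largest induced forests for triangle-free planar graphs. \emph{Discrete Math. Theor. Comput. Sci.}, 12(1):87--100, 2010.

\bibitem{Le} H.~Le. A better bound on the largest induced forests in triangle-free planar graphs. arXiv:1611.04546, 2016.

\bibitem{Lov} L.~Lov\'asz. On determinants, matchings, and random algorithms. In \emph{Fundamentals of Computation Theory}, pages 565--574. Akademie-Verlag, 1979.

\bibitem{Makarov} M.~Makarov. A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs. arXiv:2608.13964, 2026.

\bibitem{Neb} L.~Nebesk\'y. A new characterization of the maximum genus of a graph. \emph{Czechoslovak Math. J.}, 31:604--613, 1981.

\bibitem{NSS} R.~Nedela, M.~Seifrtov\'a and M.~\v Skoviera. Decycling cubic graphs. arXiv:2309.11606, 2023.

\bibitem{Sal} M.~R.~Salavatipour. Large induced forests in triangle-free planar graphs. \emph{Graphs Combin.}, 22:113--126, 2006.

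\bibitem{SX} L.~Shi and H.~Xu. Large induced forests in graphs. \emph{J. Graph Theory}, 85:759--779, 2017.

\bibitem{UKG} S.~Ueno, Y.~Kajitani and S.~Gotoh. On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three. \emph{Discrete Math.}, 72:355--360, 1988.

\bibitem{WXY} Y.~Wang, Q.~Xie and X.~Yu. Induced forests in bipartite planar graphs. arXiv:1605.00047, 2016.

\bibitem{Xuong} N.~H.~Xuong. How to determine the maximum genus of a graph. \emph{J. Combin. Theory Ser. B}, 26:217--225, 1979.

\end{thebibliography}

\end{document}
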